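\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\title{On singular centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which K\"othe function spaces carry singular centralizers. We prove:
i) There are none on a space containing $\exp L^{2/3}$, in particular on a non-atomic space of finite cotype.
ii) Every centralizer on a rearrangement invariant space $X\neq L_\infty$ on $[0,1]$ is bounded on a copy of $\ell_2$ if and only if $X''$ contains $\gamma(t)=\sqrt{\log(e/t)}\,\log(e\log(e/t))$.
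iii) A Lorentz space carries a singular centralizer if and only if it does not contain $\gamma$; so there are reflexive non-atomic examples.
iv) There are singular quasi-linear maps on $L_p$ for $1<p<2$, which answers a question of Cabello in that range.
\end{abstract}

\maketitle

\section{Introduction}

The terminology is explained in Section 2. Our starting point is a result of Castillo, Cuellar, Ferenczi and Moreno \cite[Proposition 2.3]{ccfm}: on an admissible superreflexive non-atomic K\"othe space, every centralizer is bounded on some copy of $\ell_2$, and so is not singular. Su\'arez \cite{sua} had shown that the Kalton-Peck map is not singular on $L_p$, and Cabello \cite{cab} had treated all centralizers on $L_p$, $0<p<\infty$. Superreflexivity enters \cite{ccfm} through Kalton's representation of centralizers by complex interpolation \cite{kdiff}.

We replace that representation by a direct estimate, valid in every non-atomic Banach K\"othe space. It removes the convexity and admissibility hypotheses and reduces concavity to a mild integrability condition (Theorem \ref{general}). For rearrangement invariant spaces it leads to a necessary and sufficient condition (Theorem \ref{ri}), in terms of the function
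\[
\gamma(t)=\sqrt{\log(e/t)}\;\log\big(e\log(e/t)\big),\qquad 0<t\le 1,
\]
which has the size of $G\log|G|$ for a Gaussian variable $G$. When the condition fails, singular centralizers do appear (Corollary \ref{dh}), contrary to what the superreflexive case suggests. Finally, Cabello \cite{cab} asked whether there is a singular quasi-linear map $L_p\to L_p$ for $0<p<2$; see also \cite[Section 4.1]{ccfm}. Such maps were known for $2\le p<\infty$ \cite{ccs}. Theorem \ref{lp} provides them for $1<p<2$.

\section{Background}

The letters $C,c$ denote positive constants which may change from line to line. Scalars are real, although Sections 3 and 4 hold verbatim for complex scalars.

\subsection{K\"othe spaces}
We follow \cite{lt}. A K\"othe space $X$ is a Banach ideal of locally integrable functions on a $\sigma$-finite measure space, containing the indicators of the sets of finite measure. Its K\"othe dual is $X'$, and $X$ is \emph{maximal} if $X=X''$ isometrically. If $X$ is maximal or order continuous, then $X\subset X''$ isometrically. Lozanovskii's theorem \cite{loz} gives, for $0\le h\in L_1$, a factorization $h=xy$ with $x,y\geq0$, $\|x\|_X\le1$ and $\|y\|_{X'}\le2\|h\|_1$.

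Rearrangement invariant (r.i.) spaces live on $[0,1]$, are separable or maximal, and satisfy $\|1\|=1$. The fundamental function $\varphi(t)=\|1_{[0,t]}\|$ satisfies $\varphi(t)\geq t$, $\varphi(2t)\le2\varphi(t)$ and $\|1_B\|_{X'}=\mu(B)/\varphi(\mu(B))$. Moreover $\varphi(0+)=0$ unless $X=L_\infty$. A subspace $H$ is \emph{strongly embedded} if there is $\delta>0$ such that $\mu\{|f|\ge\delta\|f\|\}\ge\delta$ for all $f\in H$.

We write $f^*$ for the decreasing rearrangement of $|f|$. If $0<\mu(S)<\infty$, then $\exp L^\alpha(S)$ consists of the functions on $S$ with $f^*(t)=O(\log^{1/\alpha}(e/t))$, computed for the normalized measure.

\subsection{Centralizers and singular maps}
A homogeneous map $\Omega$ on $X$ is \emph{quasi-linear} if $\|\Omega(x+x')-\Omega x-\Omega x'\|\le C(\|x\|+\|x'\|)$. A homogeneous map $\Omega:X\to L_0$ is a \emph{centralizer} if
\[
\|\Omega(ax)-a\,\Omega x\|\le C\|a\|_\infty\|x\|\qquad(a\in L_\infty,\ x\in X).
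\]
Centralizers are quasi-linear \cite[Lemma 4.2]{kmem}. Taking $a=1-1_{\supp x}$ shows that the part of $\Omega x$ outside $\supp x$ has norm at most $C\|x\|$. The basic example is the Kalton-Peck map $\K x=x\log(|x|/\|x\|)$.

We call $\Omega$ \emph{trivial} on a subspace $H$ if $\|\Omega f-Lf\|\le C\|f\|$ on $H$ for some linear $L$, and \emph{bounded} on $H$ if one can take $L=0$. Triviality means that $H$ has a bounded linear lifting to the twisted sum $Z$ defined by $\Omega$ \cite{kp}. The map is \emph{singular} if it is trivial on no infinite dimensional subspace. It is \emph{disjointly singular} if it is trivial on the span of no normalized disjoint sequence. Two standard facts will be needed.

\begin{lemma}\label{pert}
If $\Omega$ is trivial on the span of a normalized basic sequence $(x_n)$ and $\|u_n-x_n\|\to0$, then it is trivial on the span of a subsequence of $(u_n)$.
\end{lemma}
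\begin{proof}
The space $Z$ is $r$-normable for some $0<r\le1$. Pass to a subsequence with $(u_n)$ equivalent to $(x_n)$ and $\sum\|u_n-x_n\|^r<\infty$. Lift $u_n-x_n$ to $z_n\in Z$ with $\|z_n\|\le C\|u_n-x_n\|$. If $R$ is a lifting of $[x_n]$, then $u_n\mapsto Rx_n+z_n$ is a lifting of $[u_n]$.
\end{proof}

\begin{lemma}\label{oc}
If $X$ is not order continuous, no centralizer on $X$ is disjointly singular.
\end{lemma}
\begin{proof}
There are $u\in X$ and a normalized disjoint sequence with $0\le u_n\le u$ \cite[Section 1.a]{lt}. Every $f\in[u_n]$ equals $au$ with $\|a\|_\infty\le\|f\|$. Hence $\|\Omega f-f\,\Omega(u)/u\|\le C\|f\|$.
\end{proof}

\section{A logarithmic estimate}

In this section $\mu$ is a non-atomic probability, and we work in either of two settings:
\begin{itemize}
\item $X$ is any K\"othe space and $\psi(t)=t$;
\item $X\ne L_\infty$ is r.i.\ and $\psi=\varphi$.
\end{itemize}
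Let $t_k$ be the largest number $2^{-n}$, $n\geq0$, with $\psi(t_k)\le2^{-k}$. Then $t_0=1$ and $2^{-k-1}<\psi(t_k)\le2^{-k}$. In particular $t_{k+1}\le t_k/2$.

\begin{proposition}\label{est}
For every centralizer $\Omega$ on $X$ there is a set $A$ of positive measure, on which $\Omega(1)$ is bounded, such that
\[
\int|y\,\Omega f|\,d\mu\le C\|f\|\,\|y\|_{X'}+C\int_0^1f^*y^*\log\frac e\psi\,dt
\]
for all $y\in X'$ and all $f\in X$ supported in $A$.
\end{proposition}

We split the proof into three lemmas. Since $A$ can be shrunk at the end, we may subtract the linear map $f\mapsto f\Omega(1)$ and assume that $\Omega(1)=0$. Put $\omega(x)=\Omega(x)/x$ on $\supp x$ and $\omega(x)=0$ elsewhere. For each bounded $h\ge0$ fix a Lozanovskii factorization $h=x_hy_h$, with $x_{ch}=x_h$ for $c>0$, and set
\[
N(h)=\int h\,|\omega(x_h)|\,d\mu .
\]
The idea of moving a centralizer to $L_1$ in this way is Kalton's \cite[Theorem 5.1]{kmem}.

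\begin{lemma}\label{N}
The functional $N$ is finite, and for bounded $g,h\geq 0$ one has:
\begin{itemize}
\item[(a)] If $h=|xy|$, then $\big|N(h)-\int h|\omega(x)|\big|\le C\|x\|\|y\|_{X'}$.
\item[(b)] $|N(g+h)-N(g)-N(h)|\le C\|g+h\|_1$. Hence $N(g)\le N(h)+C\|h\|_1$ when $g\le h$.
\item[(c)] Let $h=\sum c_j1_{B_j}$ be a finite sum with $c_j>0$, $B_j\subset B$ and $t_{k+1}\le\mu(B_j)\le\mu(B)\le t_k$. Then $|N(h)-\sum c_jN(1_{B_j})|\le C\|h\|_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume $\|x\|=1$ and let $u=\min(|x|,x_h)$. By the centralizer inequality, $\Omega u$ is within $C$ of both $u\omega(x)$ and $u\omega(x_h)$. Since $h\le u(|y|+y_h)$,
\[
\int h|\omega(x)-\omega(x_h)|\le C(\|y\|_{X'}+2\|h\|_1)\le 3C\|y\|_{X'}.
\]
This proves (a), and the choice $x=1$, $y=h$ shows that $N(h)<\infty$.

Suppose that $h_j=xy_j$ with $x,y_j\ge0$ and $\|x\|\le1$. Applying (a) to each $h_j$ and to their sum gives
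\begin{equation}\label{common}
\Big|N\Big(\sum h_j\Big)-\sum N(h_j)\Big|\le C\sum\|y_j\|_{X'}.
\end{equation}
Taking $x=x_{g+h}$ yields (b). For (c), take $h_j=c_j1_{B_j}$. In the first setting use $x=x_{1_B}$, so that $\|y_j\|_{X'}\le2c_j\mu(B)\le4c_j\mu(B_j)$. In the second use $x=1_B/\varphi(\mu(B))$, so that
\[
\|y_j\|_{X'}=c_j\mu(B_j)\frac{\varphi(\mu(B))}{\varphi(\mu(B_j))}\le4c_j\mu(B_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{sets}
There is a set $A$, of measure as close to $1$ as we wish, such that $N(1_B)\le C(k+1)\mu(B)$ whenever $B\subset A$ and $t_{k+1}\le\mu(B)\le t_k$.
\end{lemma}
\begin{proof}
We claim that every finite disjoint family $(B_i)$ with $\mu(B_i)=t_{k_i}$, $k_i\geq1$, satisfies
\begin{equation}\label{pack}
\sum N(1_{B_i})\le C_0+C_0\sum k_i\mu(B_i).
\end{equation}
List the sets by decreasing measure. Choose an increasing family $(G_s)_{0\le s\le1}$, with $\mu(G_s)=s$, in which the $B_i$ are consecutive increments starting from $s=0$. Let $\mathcal D_k$ be the partition into the sets $G_{jt_k}\setminus G_{(j-1)t_k}$. These partitions are nested, and $B_i\in\mathcal D_{k_i}$ because all the measures are powers of $2$.

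Let $U_k=\bigcup_{k_i\ge k}B_i$, let $\mathcal E_k$ consist of the cells of $\mathcal D_k$ meeting $U_k$, and put $s_k=\sum_{I\in\mathcal E_k}N(1_I)$. As $U_k$ is a single increment of $(G_s)$, we have $t_k\#\mathcal E_k\le\mu(U_k)+2t_k$. Each cell of $\mathcal E_{k+1}$ lies in a cell of $\mathcal E_k$ which is not one of the $B_i$. Lemma \ref{N}(c) and $N\ge0$ therefore give
\[
\sum_{k_i=k}N(1_{B_i})+s_{k+1}\le s_k+C(\mu(U_k)+2t_k).
\]
Summing over $k\ge0$ proves \eqref{pack}, since $s_0\le N(1)$ and $\sum_k\mu(U_k)=\sum(k_i+1)\mu(B_i)$.

Fix $\lambda>C_0$. Call $B$ \emph{bad} if, for some $k\ge1$, $\mu(B)=t_k$ and $N(1_B)>\lambda k\mu(B)$. By \eqref{pack}, the union of a maximal disjoint family of bad sets has measure at most $C_0/(\lambda-C_0)$. Its complement $A$ contains no bad set. Given $B$ as in the statement, cover it by at most $2\mu(B)/t_{k+1}$ subsets $B_j\subset B$ of measure $t_{k+1}$. By Lemma \ref{N}(b) and (c),
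\[
N(1_B)\le\sum N(1_{B_j})+C\mu(B)\le(2\lambda(k+1)+C)\mu(B).\qedhere
\]
\end{proof}

\begin{lemma}\label{fun}
If $h\ge0$ is bounded and supported in $A$, then $N(h)\le C\int_0^1h^*\log(e/\psi)\,dt$.
\end{lemma}
\begin{proof}
By Lemma \ref{N}(b) and uniform approximation from above, we may assume that $h=\sum c_j1_{B_j}$ is a finite sum with $c_j>0$ and nested $B_j\subset A$. Let $h_k$ be the sum of the terms with $t_{k+1}<\mu(B_j)\le t_k$. Lemmas \ref{N}(c) and \ref{sets} give $N(h_k)\le C(k+1)\|h_k\|_1$. Splitting off $h_0,h_1,\dots$ one at a time with Lemma \ref{N}(b), we obtain
\[
N(h)\le\sum_kN(h_k)+C\sum_k\sum_{l\ge k}\|h_l\|_1\le C\sum_k(k+1)\|h_k\|_1.
\]
Finally, $h^*=\sum h_k^*$, and $k+1\le 2\log(e/\psi)$ on $\supp h_k^*\subset[0,t_k]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
By monotone convergence we may assume that $h=|fy|$ is bounded. The integral outside $\supp f$ is at most $C\|f\|\|y\|_{X'}$. The integral over $\supp f$ is $\int h|\omega(f)|\le N(h)+C\|f\|\|y\|_{X'}$. Now apply Lemma \ref{fun}. We may replace $(fy)^*$ by $f^*y^*$, because $\int_0^s(fy)^*\le\int_0^sf^*y^*$ for all $s$ and $\log(e/\psi)$ is non-increasing.
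\end{proof}

\section{Spaces without singular centralizers}

As in \cite{cab,ccfm}, the copy of $\ell_2$ will be spanned by Rademacher functions. Put $\rho(t)=\log^{1/2}(e/t)$.

\begin{lemma}\label{rad}
In either setting of Section 3, assume that $X\subset X''$ isometrically and that
\begin{equation}\label{hyp}
\int_0^1y^*\rho\log\frac e\psi\,dt\le C\|y\|_{X'}\qquad(y\in X').
\end{equation}
Then every centralizer on $X$ is bounded on a copy of $\ell_2$.
\end{lemma}
\begin{proof}
Take $A$ from Proposition \ref{est}. Let $(r_n)$ be independent symmetric signs on $A$, extended by zero. For $f=\sum a_nr_n$, the subgaussian inequality gives $f^*\le2\|a\|_2\,\rho$. By \eqref{hyp} and Khintchine's inequality, $(r_n)$ is equivalent in $X$ to the basis of $\ell_2$. Proposition \ref{est} and \eqref{hyp} give $\|\Omega f\|_{X''}\le C\|f\|$ on $[r_n]$.

It remains to check that $\Omega f\in X$. The partial sums $f_n$ of $f$ are bounded functions, so $\Omega f_n-f_n\Omega(1)\in X$, and hence $\Omega f_n\in X$. By quasi-linearity, $\Omega f-\Omega(f-f_n)\in X$. Since $\Omega(f-f_n)\to0$ in $X''$ and $X$ is closed in $X''$, we are done.
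\end{proof}

\begin{theorem}\label{general}
Let $X$ be a K\"othe space containing $\exp L^{2/3}(S)$ for some non-atomic set $S$ of finite positive measure. Then no centralizer on $X$ is singular. If $X$ is order continuous or maximal, every centralizer on $X$ is bounded on a copy of $\ell_2$.
\end{theorem}
\begin{proof}
By Lemma \ref{oc} it suffices to prove the second assertion. Replacing $\Omega$ by $1_S\Omega$, which differs from it by a bounded map on the functions supported in $S$, we may assume that $S$ is the whole space and $\mu(S)=1$. By the closed graph theorem, the functions with $g^*=\rho^3$ form a bounded subset of $X$. Hence
\[
\int_0^1y^*\rho^3\,dt=\sup_{g^*=\rho^3}\int|yg|\,d\mu\le C\|y\|_{X'},
\]
which is \eqref{hyp} for $\psi(t)=t$.
\end{proof}

\begin{corollary}
If $X$ has finite cotype and the measure is not purely atomic, then every centralizer on $X$ is bounded on a copy of $\ell_2$.
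\end{corollary}
\begin{proof}
The space is order continuous and satisfies a lower $q$-estimate for some $q<\infty$. Fix a non-atomic set $S_0$ of finite positive measure. Remove from it a maximal disjoint family of subsets $E$ with $\|1_E\|^q>\lambda\mu(E)$. Their total measure is at most $C/\lambda$, so for large $\lambda$ the remaining set $S$ has positive measure. If $f\in\exp L^{2/3}(S)$, then
\[
\sum_{n\geq0}\|1_{\{|f|>n\}}\|\le\sum_{n\geq0}\big(\lambda\mu\{|f|>n\}\big)^{1/q}<\infty,
\]
and thus $f\in X$.
\end{proof}

\section{Singular centralizers}

\subsection{Characterizations}
Rodin and Semenov \cite{rs} proved that the Rademacher functions span $\ell_2$ in an r.i.\ space $X$ exactly when $\rho\in X''$. The same condition decides whether $X$ has an infinite dimensional strongly embedded subspace \cite{ahs}; see also \cite{ms}. For centralizers the threshold is larger by an iterated logarithm.

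\begin{theorem}\label{ri}
For an r.i.\ space $X\ne L_\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $\gamma\in X''$.
\item[(ii)] Every centralizer on $X$ is bounded on a copy of $\ell_2$.
\item[(iii)] $\K$ is bounded on an infinite dimensional subspace.
\item[(iv)] $\K$ is trivial on an infinite dimensional strongly embedded subspace.
\end{itemize}
When they fail, $\K$ is singular if and only if it is disjointly singular.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Distinguishing the cases $e/\varphi\le\rho^4$ and $e/\varphi>\rho^4$, we get
\[
\rho\log(e/\varphi)\le2\gamma+4(e/\varphi)^{1/2}.
\]
Also $\varphi^{-1/2}\le\sum_k2^{(k+2)/2}1_{[0,t_k]}$, and this series converges absolutely in $X$. So $\rho\log(e/\varphi)\in X''$, and Lemma \ref{rad} applies with $\psi=\varphi$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). For $f$ in the unit sphere of the subspace, $\|f1_{\{|f|>M\}}\|\le C/\log M\le1/4$ if $M$ is large. Hence $1\le1/2+M\varphi(\mu\{|f|>1/4\})$. Since $\varphi(0+)=0$, the subspace is strongly embedded.

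(iv)$\Rightarrow$(i). We use Dvoretzky's theorem, as in \cite{ms}, together with the second moment argument behind Sudakov's theorem on typical distributions \cite{sud}. Let $H$ be the subspace, with $\|\K f-Lf\|\le C\|f\|$ on $H$. Consider the $\R^2$-valued functions $Jf=(f,Lf)$. From $\|\cdot\|_1\le\|\cdot\|$ and $|s\log|s||^{1/2}\le C(1+|s|)$ we get
\begin{equation}\label{half}
\int_0^1|Jf|^{1/2}\,dt\le C\|f\|^{1/2}\qquad(f\in H).
\end{equation}
For each $n$ choose a linear map $a\mapsto f_a$ from $\R^n$ to $H$ with $|a|\le\sqrt n\,\|f_a\|\le2|a|$. Write $Jf_a(t)=V_n(t)a$, where $V_n(t)$ is a $2\times n$ matrix. Averaging \eqref{half} over a standard Gaussian vector $a=g$ gives $\int\|V_n(t)\|^{1/2}dt\le C$. Applying \eqref{half} with $a$ equal to each row of $V_n(t')$, and integrating in $t'$, gives
\begin{equation}\label{orth}
\iint\|V_n(t)V_n(t')^\top\|^{1/2}\,dt\,dt'\le Cn^{-1/4}.
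\end{equation}

Let $\chi_{n,g}(u)=\int e^{i\langle u,V_n(t)g\rangle}dt$ be the characteristic function of $Jf_g$, and put $w(t)=V_n(t)^\top u$. Then $\E\chi_{n,g}(u)=\int e^{-|w(t)|^2/2}dt$, and the variance of $\chi_{n,g}(u)$ is
\[
\iint\Big(e^{-|w(t)-w(t')|^2/2}-e^{-(|w(t)|^2+|w(t')|^2)/2}\Big)\,dt\,dt'.
\]
The integrand has modulus at most $\min(1,|\langle w(t),w(t')\rangle|)\le|\langle w(t),w(t')\rangle|^{1/2}$. By \eqref{orth}, the variance is at most $C|u|n^{-1/4}$.

The laws of the matrices $V_nV_n^\top$ are tight, so they converge along a subsequence. Along it, $\E\chi_{n,g}$ converges pointwise to the characteristic function $\chi$ of a mixture of centered Gaussian laws on $\R^2$. This mixture is the law of a vector
\[
(\xi,\eta)=(\sigma G_1,\ \alpha G_1+\beta G_2),
\]
where $\sigma\geq0$, the variables $G_1,G_2$ are standard Gaussian, and $G_1$, $G_2$, $(\sigma,\alpha,\beta)$ are independent. The variance bound gives $\E\int|\chi_{n,g}-\chi|^2e^{-|u|^2}du\to0$. So we can choose $g_n$ with $1/2\le|g_n|/\sqrt n\le2$ for which this integral tends to $0$. Put $f_n=f_{g_n}$. Then $1/2\le\|f_n\|\le4$. The laws of $Jf_n$ are tight by \eqref{half}, and hence converge to the law of $(\xi,\eta)$. As $H$ is strongly embedded, $\sigma>0$ with positive probability.

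The functions $f_n\log|f_n|-Lf_n$ are bounded in $X$ and converge in distribution to $F=\xi\log|\xi|-\eta$. By Fatou's lemma, $F^*\in X''$. Choose $M$ so that the event
\[
\{1/M\le\sigma\le M,\ |\alpha|\le M,\ |\beta|\le M,\ |G_2|\le1\}
\]
has positive probability. It is independent of $G_1$, and on it $|F|\ge|G_1|\log|G_1|/(2M)$ whenever $|G_1|$ is large enough. Therefore $F^*\ge c\gamma$ near $0$, and $\gamma\in X''$.

For the last assertion, suppose that (iv) fails and that $\K$ is disjointly singular but trivial on an infinite dimensional subspace $H$. Then $X$ is order continuous by Lemma \ref{oc}, and $H$ is not strongly embedded. By the Kadec-Pe\l czy\'nski alternative \cite[Proposition 1.c.8]{lt}, there are a normalized basic sequence $(x_n)$ in $H$ and a disjoint sequence $(u_n)$ with $\|x_n-u_n\|\to0$. Lemma \ref{pert} gives a contradiction.
\end{proof}

Recall from \cite{ftt} that $X$ is \emph{disjointly homogeneous} if any two normalized disjoint sequences are equivalent along some common subsequence.

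\begin{corollary}\label{dh}
For a maximal disjointly homogeneous r.i.\ space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ carries a singular centralizer.
\item[(b)] $\K$ is singular on $X$.
\item[(c)] $X$ is order continuous and $\gamma\notin X$.
\end{itemize}
\end{corollary}
\begin{proof}
By Lemma \ref{oc} and Theorem \ref{ri}, we only need to show that $\K$ is disjointly singular when $X$ is order continuous. Suppose that $\K-L$ is bounded on the span of a normalized disjoint sequence $(u_i)$ with supports $B_i$. The vectors $d_i=1_{B_i}(\K u_i-Lu_i)$ are disjoint and bounded. After passing to a subsequence, either $\sum\|d_i\|<\infty$ or $(d_i)$ is equivalent to $(u_i)$. In both cases $\|\sum_{i\le n}d_i\|\le Cs_n$, where $s_n=\|\sum_{i\le n}u_i\|$. For $f=\sum_{i\le n}\varepsilon_iu_i$ with $\varepsilon_i=\pm1$,
\[
\K f-Lf=\sum_{i\le n}\varepsilon_i(\K u_i-Lu_i)-f\log s_n .
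\]
Multiplying by $\sum_{i\le n}\varepsilon_i1_{B_i}$ and averaging over the signs, we get
\[
\Big\|\sum_{i\le n}d_i-\log s_n\sum_{i\le n}u_i\Big\|\le Cs_n .
\]
So $(s_n)$ is bounded, and maximality gives $\sum u_i\in X$. This contradicts order continuity.
\end{proof}

\subsection{Examples}\label{ex}
\begin{enumerate}
\item Let $\Lambda_{p,v}$ be the Lorentz space with norm $(\int_0^1(f^*)^pv)^{1/p}$, where $1\le p<\infty$ and $v>0$ is non-increasing with integral $1$. It is maximal and order continuous, and it is reflexive if $p>1$. Every normalized disjoint sequence in it has a subsequence equivalent to the basis of $\ell_p$ \cite[Theorem 5.1]{fjt}. Therefore \emph{$\Lambda_{p,v}$ carries a singular centralizer if and only if $\int_0^1\gamma^pv=\infty$.}

\item Take $p=2$ and let $v(t)$ be a multiple of $t^{-1}\ell^{-2}(\log\ell)^{-a}$ near $0$, where $\ell=\log(e/t)$. Then $\int\rho^2v<\infty$ exactly when $a>1$, and $\int\gamma^2v<\infty$ exactly when $a>3$. For $1<a\le3$ we obtain a reflexive r.i.\ space in which the Rademacher functions span $\ell_2$ and on which $\K$ is nevertheless singular. It contains $\exp L^2$, so the exponent $2/3$ in Theorem \ref{general} cannot be raised to $2$.

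\item According to \cite[Theorem 5.4]{cfg}, which is quoted in \cite[Section 4.1]{ccfm}, $\K$ is disjointly singular on every reflexive $p$-convex K\"othe space with $p>1$. We have avoided this statement because it fails in that generality. In $X=L_2+L_4$ on $(0,\infty)$, let $(u_i)$ be disjoint functions equimeasurable with $t^{-1/3}$. Then $f=\sum a_iu_i$ is equimeasurable with $\|a\|_3u_1$, so $\|\K f\|=\|a\|_3\|\K u_1\|$. Since $t^{-1/3}(1+|\log t|)\in X$, the map $\K$ is bounded on $[u_i]\simeq\ell_3$.
\end{enumerate}

\section{Singular maps on $L_p$}

In view of the last example, one cannot obtain a singular map on $L_p$ just by applying \cite[Theorem 5.4]{cfg} to the Haar basis. We keep that basis, but build the map from Tsirelson's space.

\begin{theorem}\label{lp}
For $1<p<2$ there is a singular quasi-linear map $L_p\to L_p$. Equivalently, there is an exact sequence $0\to L_p\to Z\to L_p\to0$ whose quotient map is strictly singular.
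\end{theorem}

\subsection{The construction}
We need three properties of Tsirelson's space $T$ and its normalized $1$-unconditional basis $(e_n)$; see \cite[Chapter I and Proposition II.4]{cs}.
\begin{itemize}
\item[(T1)] The basis is weakly null.
\item[(T2)] If $z_1,\dots,z_n$ are successive blocks supported in $[n,\infty)$, then $\sum\|z_i\|_T\le2\|\sum z_i\|_T$.
\item[(T3)] If $k_0<k_1<\cdots$ and $\supp z_m\subset(k_{m-1},k_m]$, then $\|\sum z_m\|_T\le C\big\|\sum\|z_m\|_Te_{k_m}\big\|_T$, with $C$ absolute.
\end{itemize}

For $Y=T$ or $\ell_1$ and $0\le b\in c_{00}$, consider the entropy function of \cite{kdiff,os},
\[
E_Y(b)=\max\Big\{\sum b(n)\log z(n):z\ge0,\ \|z\|_Y\le1\Big\},
\]
where sums run over $\supp b$. It is positively homogeneous. Averaging two maximizers shows that
\[
0\le E_Y(b)+E_Y(b')-E_Y(b+b')\le\|b+b'\|_1\log2 .
\]
Put $\Phi=E_T-E_{\ell_1}$ on positive sequences, and $\Phi(b)=\Phi(b^+)-\Phi(b^-)$ in general. This is a quasi-linear functional on $(c_{00},\|\cdot\|_1)$. Note that $E_{\ell_1}(b)=\sum b(n)\log(b(n)/\|b\|_1)$. Hence, if $b,z\ge0$ have the same support,
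\begin{equation}\label{var}
\Phi(b)\ge\sum b(n)\log\frac{z(n)}{b(n)}+\|b\|_1\log\frac{\|b\|_1}{\|z\|_T}.
\end{equation}
Equality holds for some $z$ with $\|z\|_T=\|b\|_1$, which we call \emph{optimal} for $b$.

Identify functions with their coefficient sequences in the $L_2$-normalized Haar basis $(h_n)$; products will be coordinatewise. Let $X$ be $L_p$ with the equivalent $1$-unconditional norm $\|x\|=\|\mathsf Sx\|_p$, where $\mathsf Sx=(\sum x(n)^2h_n^2)^{1/2}$. The dual norm $\|y\|_*$ is equivalent to $\|\mathsf Sy\|_{p'}$.

For $x\in c_{00}$, the map $y\mapsto\Phi(xy)$ is a quasi-linear functional on $X^*$ with constant $C\|x\|$. It is bounded on the unit ball, since $x$ is finitely supported. By Kalton's theorem \cite{k78}, on a B-convex Banach space every quasi-linear functional with constant $Q$ is within $\kappa Q$ of a linear one, where $\kappa$ depends only on the space. So we can choose $\Omega x\in X$, homogeneously in $x$, such that
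\begin{equation}\label{def}
|\langle\Omega x,y\rangle-\Phi(xy)|\le C\|x\|\|y\|_*\qquad(x\in c_{00},\ y\in X^*).
\end{equation}
By \eqref{def}, $\Omega$ is quasi-linear on $c_{00}$. We extend it to a quasi-linear map $X\to X$ \cite[Theorem 3.1]{kp}.

\subsection{Proof of singularity}
Suppose that $\Omega$ is trivial on an infinite dimensional subspace. By Aldous' theorem \cite{ald}, that subspace contains $\ell_q$ for some $q\in[p,2]$. By Lemma \ref{pert}, there are a block sequence $(u_i)$ equivalent to the basis of $\ell_q$ and a linear map $L:[u_i]\to X$ such that $\Omega-L$ is bounded on $[u_i]$.

Let $f=\sum a_iu_i$ and $y=\sum y_i$ be finite sums with $\supp y_i\subset\supp u_i$. Replacing each $(a_i,y_i)$ by $\pm(a_i,y_i)$ leaves $fy$ and the two norms unchanged. Averaging over these signs, we deduce from \eqref{def} that
\begin{equation}\label{diag}
\Big|\Phi(fy)-\sum a_i\langle Lu_i,y_i\rangle\Big|\le C\|f\|\|y\|_*.
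\end{equation}
We test this inequality first on flat vectors and then on random pieces of them.

\medskip
\textbf{Step 1: flat vectors.} Choose successive sets $F_m\subset\mathbb N$ with $\#F_m=2^m\le\min F_m$. Put $a_i=2^{-m/q}$ for $i\in F_m$, and $v_m=\sum_{i\in F_m}a_iu_i$. Since $c\le\|v_m\|\le C$, there is $w_m$ supported in $\supp v_m$ with
\[
\|w_m\|_*\le C,\qquad v_mw_m\ge0,\qquad\|v_mw_m\|_1=1.
\]
For $i\in F_m$, let $y_i$ be the restriction of $w_m$ to $\supp u_i$, and put
\[
b_i=a_iu_iy_i,\qquad\beta_i=\|b_i\|_1,\qquad d_i=\Phi(b_i)-a_i\langle Lu_i,y_i\rangle .
\]
Then $\sum_{i\in F_m}\beta_i=1$ and $\beta_i\le C2^{-m/q}$.

Let $z$ be optimal for $v_mw_m$, and let $\zeta_i$ be the $T$-norm of its restriction to $\supp u_i$. By (T2), $\sum\zeta_i\le2$. Applying \eqref{var} to each nonzero $b_i$, and then the concavity of the logarithm, we find
\[
\Phi(v_mw_m)\le\sum_{i\in F_m}\Big(\Phi(b_i)+\beta_i\log\frac{\zeta_i}{\beta_i}\Big)\le\sum_{i\in F_m}\Phi(b_i)+\log2 .
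\]
Together with \eqref{diag}, this gives
\begin{equation}\label{flat}
\sum_{i\in F_m}d_i\ge-C\qquad\text{for all }m.
\end{equation}

\textbf{Step 2: random selection.} Fix $\varepsilon>0$; no constant below depends on it. Choose $m_0$ with $\sum_{m\ge m_0}2^{-m/(2q)}\le\varepsilon$, and let $k_m=\max\supp v_m$. By (T1) and Mazur's theorem, there are finitely many weights $\delta_m>0$, with $m\ge m_0$, such that
\[
\sum\delta_m=1,\qquad\Big\|\sum\delta_me_{k_m}\Big\|_T\le\varepsilon .
\]
For these $m$ and for $i\in F_m$, take independent $\{0,1\}$-valued variables $\theta_i$ of mean $\delta_m$. Put
\[
f=\sum\theta_ia_iu_i,\qquad y=\sum\theta_iy_i,\qquad fy=\sum\theta_ib_i .
\]
Clearly $\E\|f\|^q\le C\sum\delta_m=C$. For $s=p'/2>1$ and independent $\xi_i\geq0$, Rosenthal's inequality \cite{ros} states that
\[
\E\Big(\sum\xi_i\Big)^s\le C\Big(\sum\E\xi_i\Big)^s+C\sum\E\xi_i^s.
\]
Apply it at each point of $[0,1]$ to $\xi_i=\theta_i(\mathsf Sy_i)^2$. Since $\sum_{i\in F_m}(\mathsf Sy_i)^2=(\mathsf Sw_m)^2$, both terms on the right are at most $C\sum\delta_m(\mathsf Sw_m)^{p'}$. Integration gives $\E\|y\|_*^{p'}\le C$. As $1/q+1/p'\le1$, H\"older's inequality and \eqref{diag} yield
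\begin{equation}\label{upper}
\E\Big(\Phi(fy)-\sum\theta_ia_i\langle Lu_i,y_i\rangle\Big)\le C.
\end{equation}

\textbf{Step 3: the contradiction.} Let $z_i$ be optimal for $b_i$, with $z_i=0$ if $b_i=0$. Put
\[
\zeta=\Big\|\sum\theta_iz_i\Big\|_T,\qquad\sigma_m=\sum_{i\in F_m}\theta_i\beta_i,\qquad\beta=\sum\sigma_m=\|fy\|_1.
\]
The variable $\sigma_m$ has mean $\delta_m$ and variance at most $\sum_{i\in F_m}\beta_i^2\le C2^{-m/q}$. Thus $\E\beta=1$. Since $\|\sum_{i\in F_m}\theta_iz_i\|_T\le\sigma_m$, property (T3) gives
\[
\E\zeta\le C\,\E\Big\|\sum\sigma_me_{k_m}\Big\|_T\le C\varepsilon+C\sum\E|\sigma_m-\delta_m|\le C\varepsilon .
\]
Apply \eqref{var} to $fy$ and $\sum\theta_iz_i$, and use $\log r\ge-1/r$ with $r=\varepsilon\beta/\zeta$:
\[
\Phi(fy)\ge\sum\theta_i\Phi(b_i)+\beta\log\frac\beta\zeta\ge\sum\theta_i\Phi(b_i)+\beta\log\frac1\varepsilon-\frac\zeta\varepsilon .
\]
(When $\beta=0$ all the terms vanish.) By \eqref{flat}, the left side of \eqref{upper} is therefore at least
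\[
\sum_m\delta_m\sum_{i\in F_m}d_i+\log\frac1\varepsilon-C\ge\log\frac1\varepsilon-C .
\]
For small $\varepsilon$ this contradicts \eqref{upper}, and Theorem \ref{lp} is proved.\qed

\medskip
Three points remain unsettled. For K\"othe spaces that are not rearrangement invariant, we only know that the critical exponent in Theorem \ref{general} lies between $2/3$ and $2$. We do not know whether (a) and (c) of Corollary \ref{dh} are equivalent without disjoint homogeneity. Finally, our methods are confined to Banach spaces and Theorem \ref{lp} uses the unconditionality of the Haar basis, so Cabello's question is left open for $0<p\le1$.

\end{document}
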